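\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\zz{\mathbb{Z}}
\newcommand\qq{\mathbb{Q}}
\newcommand\cc{\mathbb{C}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tw}{tw}

\begin{document}

\title{On the roots of a permanent of monomials:\\
Integer roots, multiplicities and treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an $m\times m$ matrix whose entries are rational numbers or
powers of $X$. We show that the polynomial $\per A$ can have
$m^{\Omega(\log m)}$ distinct integer roots without being zero, and that it
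can vanish at $1$ with multiplicity $m^{\Omega(\log m)}$. In fact,
$$\prod_{i=0}^{N-1}(X-2^i)\qquad\text{and}\qquad (X-1)^N$$
are permanents of such matrices with $m=2^{O(\sqrt{\log N})}$. To our
knowledge, earlier reductions of these polynomials to the permanent all
assume a collapse of the counting hierarchy.

The construction has small treewidth. We deduce that the $\tau$-conjecture
of Shub and Smale implies a lower bound $n^{\Omega(\tw(H))}$ on the
complexity of the homomorphism polynomials of an explicit sequence of
graphs $H$, which is optimal up to the constant in the exponent. So does a
polynomial bound on the multiplicities of the nonzero roots of sums of
products of sparse polynomials. We do not settle either conjecture.
\end{abstract}

\section{Introduction}

A real polynomial with few monomials has few real roots, whatever its
degree. Koiran, Portier and Tavenas~\cite{KPT} extended this consequence of
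Descartes' rule to the intersection of a plane curve of degree $d$ with a
curve having $t$ monomials, for which they found $O(d^3t+d^2t^3)$ connected
components. Their motivation was a program for proving lower bounds in
algebraic complexity: show that easy polynomials have few roots, and that
polynomials which reduce to the permanent can have many. In this program,
the easy polynomials are the sums of products
\begin{align}\label{sps}
f=\sum_{i=1}^k\prod_{j=1}^r f_{ij},
\qquad\text{each $f_{ij}$ having at most $t$ monomials.}
\end{align}
Koiran's real $\tau$-conjecture~\cite{Koi11} asserts that a nonzero real
polynomial of this form has at most $(1+krt)^{O(1)}$ real roots.

A recent preprint of Frijio~\cite{Fri26} refutes this conjecture. It writes
$\sum_{a<N}(-1)^a4^{-a^2}X^a$ in the form~(\ref{sps}) with $krt=N^{o(1)}$,
by a method for contracting tensor networks which is related to the
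subexponential algorithm for 3-SAT announced in~\cite{SAT26}. Two other
ways of counting roots are not affected by this example. The first is the
subject of the fourth problem on Smale's list~\cite{Sma98}. Let $\tau(f)$ be
the least number of additions, subtractions and multiplications needed to
obtain $f$ from the variables and the constant $1$.

\begin{conjecture}[Shub and Smale~\cite{SS95}]\label{conj_tau}
There is a constant $\kappa$ such that every nonzero $f\in\zz[X]$ has at
most $(1+\tau(f))^\kappa$ distinct integer roots.
\end{conjecture}

The second comes from the work of Hrube\v{s}~\cite{Hru13} on complex roots.
Koiran and Skomra~\cite{KS20} proved the analogue of the theorem
of~\cite{KPT} for multiplicities, and they review the links of this subject
with complexity.

\begin{conjecture}\label{conj_mult}
There is a constant $\kappa$ such that every nonzero root of a nonzero
polynomial $f\in\cc[X]$ of the form~(\ref{sps}) has multiplicity at most
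$(1+krt)^\kappa$.
\end{conjecture}

Real roots are produced by inequalities, and the coefficients
$(-1)^a4^{-a^2}$ are simple functions of the digits of $a$. An integer root
or a multiple root requires an exact cancellation. The standard polynomials
with many such roots have factorials in their coefficients, and a factorial
is a product of exponentially many terms.

B\"urgisser~\cite{Bur09} dealt with these products by placing their bits in
the counting hierarchy, which collapses if the permanent is easy. He
concluded that Conjecture~\ref{conj_tau} implies a superpolynomial lower
bound on $\tau(\per)$. The method was developed further by Koiran and
Perifel~\cite{KP11}. Bhattacharjee, Bl\"aser, Dutta and
Mukherjee~\cite{BBDM} refined it to derive from the same conjecture an
exponential lower bound for exponential sums of general circuits. These are
the works closest to ours. In each of them, a collapse hypothesis is applied
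repeatedly, once for each level of the hierarchy.

In this paper we remove the hypothesis. We write $\prod_{i<N}(X-q^i)$, for
any integer $q\geq1$, as a single permanent of order $2^{O(\sqrt{\log N})}$
with monomial entries (Theorem~\ref{thm_per}). The case $q=2$ gives $N$
integer roots and the case $q=1$ gives a root of multiplicity $N$.

The same construction draws a sharp consequence from the two conjectures.
For a graph $H$ and an integer $n$, the (colored) homomorphism polynomial is
\begin{align*}
\hom_{H,n}=\sum_{\phi:V(H)\to\{1,\ldots,n\}}\ \prod_{uv\in E(H)}
z_{uv,\phi(u),\phi(v)},
\end{align*}
where each edge is given an arbitrary orientation and the $z$'s are
independent variables. For fixed $H$, dynamic programming computes it with
$O(n^{\tw(H)+1})$ operations, where $\tw$ denotes treewidth. The usual
evidence that this is close to optimal is a theorem of Marx~\cite{Mar10}.
It assumes the Exponential Time Hypothesis, which~\cite{SAT26} contradicts.
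We construct graphs $H_c$ of treewidth $O(c)$ for which each of the two
conjectures implies a lower bound $n^{\Omega(c)}$ (Theorem~\ref{thm_tw}).
Equivalently, constant-free circuits of size $n^{o(\tw(H))}$ for
homomorphism polynomials would refute both conjectures.

These results fall short of deciding either conjecture, and they give no
new bound for the intersection of two sparse curves. Remark~\ref{rem_gap}
explains why combining them with~\cite{Fri26} does not yield a
counterexample.

\subsection*{Overview of the proof}

Write $k<e^c$ with $c$ digits in an integer base $e$. We want to express
$k!$ as a sum of products of small tables, each table depending on a few
digits. Split off the leading digit, so that $k=J+k'$ with $J=me^{c-1}$.
Then
$$k!=J!\cdot(J+1)(J+2)\cdots(J+k').$$
Cutting a factorial into blocks in this way is the starting point of
Strassen's algorithm~\cite{Str76}. The first factor takes at most $e$
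values, so it is a small table. The second one still depends on all the
digits. However, the Chu--Vandermonde identity expands it as a convolution
of five products of consecutive terms, or inverses of such products. Each
has length less than $e^{c-1}$ and starts at a point taken from a short
list. Inverse factorials are handled by counting down from the end of the
block. We therefore have a recursion of depth $c$ with at most five
branches at each step.

Unfolding the recursion gives $O(5^c)$ tables of size $(ce)^{O(1)}$, and the
choice $e=2^c$ proves the result on permanents. Only $O(c)$ digits are
involved in any one step, which bounds the treewidth.
Section~\ref{tools} contains the identities and the formalism, and the
recursion is carried out in Section~\ref{main}.

\section{Technical Tools}\label{tools}

The material of this section is classical or routine. The only substantial
results that we quote are Valiant's completeness theorem and a depth
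reduction theorem, both in Section~\ref{reductions}.

\subsection{Rising products}

Fix an integer $q\geq1$. If $q\geq2$, let $[a]=(q^a-1)/(q-1)$ for
$a\in\zz$. If $q=1$, let $[a]=a$; in this case we allow $a\in\zz[X]$ and
read every power of $q$ as $1$. In both cases
\begin{align}\label{bracket}
[a+b]=[a]+q^a[b],\qquad [-a]=-q^{-a}[a].
\end{align}
For an integer $k\geq0$, put
$$R(y,k)=[y][y+1]\cdots[y+k-1],\qquad [k]!=R(1,k).$$
Thus $[k]!$ is a positive integer, and
\begin{align}\label{split}
R(y,J+k)=R(y,J)\,R(y+J,k)\qquad(J,k\geq0).
\end{align}

\begin{lemma}\label{lem_id}
For all integers $J,k,N\geq0$,
\begin{align}
R(y+J,k)&=[k]!\sum_{i+j=k}q^{Jj}\,\frac{R(J,i)\,R(y,j)}{[i]!\,[j]!},
\label{vander}\\
\prod_{i=0}^{N-1}(X-q^i)&=[N]!\sum_{i+j=N}
\frac{(-1)^iq^{\binom i2}X^j}{[i]!\,[j]!}.\label{gauss}
\end{align}
Moreover, if $0\leq k\leq K$ and $r=K-k$, then
\begin{align}\label{inverse}
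\frac1{[k]!}=\frac{(-1)^rq^{rK-\binom r2}}{[K]!}\,R(-K,r).
\end{align}
\end{lemma}

\begin{proof}
Identity~(\ref{gauss}) is the $q$-binomial theorem and~(\ref{vander}) is a
form of the $q$-Chu--Vandermonde identity~\cite{GR04}. We check the latter
in our normalization. Let
$$T(i,j)=q^{Jj}R(J,i)R(y,j),\qquad C(i,j)=\frac{[i+j]!}{[i]!\,[j]!},$$
with $C(i,j)=0$ if an argument is negative. By~(\ref{bracket}) we have
$[y+J+i+j]=[J+i]+q^{J+i}[y+j]$, and hence
$$T(i,j)\,[y+J+i+j]=T(i+1,j)+q^iT(i,j+1).$$
Also $C(i,j)=C(i-1,j)+q^iC(i,j-1)$ for $i+j\geq1$, again
by~(\ref{bracket}). It follows by induction on $k$ that
$R(y+J,k)=\sum_{i+j=k}C(i,j)T(i,j)$.

For~(\ref{inverse}), the second equality in~(\ref{bracket}) gives
$$R(-K,r)=\prod_{i=0}^{r-1}\left(-q^{-(K-i)}[K-i]\right)
=(-1)^rq^{-rK+\binom r2}\,\frac{[K]!}{[k]!}.$$
\end{proof}

\subsection{Networks}\label{networks}

\begin{definition}
A network consists of finitely many indices and finitely many tables. Each
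index ranges over a finite nonempty set, its domain. A table is a function
of one to five distinct indices, with values in $\qq[X]$. Every index must
occur in some table. Some indices are declared open. The value of the
network is the function of the open indices obtained by summing the product
of all the tables over the remaining indices.
\end{definition}

The \emph{size} of a network is its number of indices and tables, and its
\emph{range} is the largest cardinality of a domain. Its \emph{shape} is the
bipartite graph which joins each table to its indices. A network has
\emph{width} at most $w$ if there is a rooted tree whose nodes are sets of at
most $w$ indices, called bags, such that:
\begin{enumerate}
\item the indices of any one table lie in a common bag;
\item the bags containing any one index form a subtree;
\item the root bag contains all the open indices.
\end{enumerate}
The shape then has treewidth at most $\max(w-1,5)$. Indeed, for each table
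we can attach to a suitable bag a leaf made of this table and its indices.

An open index can be fixed to a prescribed value without changing the
shape. To do so, we choose a table containing it, set to zero the entries
with any other value of the index, and sum over the index.

\begin{lemma}\label{lem_glue}
Take a set $B$ of indices, some tables on these indices, and networks
$\mathcal N_1,\ldots,\mathcal N_s$ of width at most $w$. Assume that the open
indices of each $\mathcal N_i$ belong to $B$, and that its other indices
belong neither to $B$ nor to another $\mathcal N_j$. Form the union of all
these data, assume that every index occurs in a table, and declare a subset
of $B$ open. The resulting network has width at most $\max(|B|,w)$. Its value
is the sum, over the other indices of $B$, of the product of the new tables
and of the values of the $\mathcal N_i$.
\end{lemma}

\begin{proof}
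The formula for the value is distributivity. For the width, take $B$ as the
root bag and the roots of the $\mathcal N_i$ as its children. An index shared
by $B$ and $\mathcal N_i$ lies in the root bag of $\mathcal N_i$, so
condition~2 holds.
\end{proof}

Fix an integer base $e\geq2$. An integer $0\leq k<e^b$ will be represented
by $b$ indices $k_0,\ldots,k_{b-1}$, its digits in base $e$. We use two
constructions.

First, the indicator function of the relation $i+j=k$ between three such
integers is
\begin{align}\label{adder}
\sum_{\gamma_0,\ldots,\gamma_b\in\{0,1\}}
\mathbf 1_{\gamma_0=0}\,\mathbf 1_{\gamma_b=0}
\prod_{a=0}^{b-1}\mathbf 1_{i_a+j_a+\gamma_a=k_a+e\gamma_{a+1}},
\end{align}
because the carries of a correct addition are unique. We call these $b+2$
tables an \emph{adder}.

Second, the functions $(-1)^k$, $X^k$ and $q^{\pm\binom k2}$ are products of
$O(b^2)$ tables with at most two indices. For the last one, this follows
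from
$$\binom k2=\sum_a\binom{k_ae^a}2+\sum_{a<a'}k_ak_{a'}e^{a+a'}.$$
The same holds for $q^{Jk}$ when the integer $J$ depends on one further
index. We keep these tables even when they are identically $1$, so that
shapes do not depend on $e$ or $q$.

\subsection{Permanents, homomorphisms and depth four}\label{reductions}

We use Valiant's theorem~\cite{Val79} in the following form
(see~\cite[Chapter~2]{Bur00}). If $g$ has an arithmetic formula of size $s$
over $\qq$, then the sum of $g$ over all $0/1$ values of $v$ of its
variables is the permanent of a matrix of order $(s+v+1)^{O(1)}$. The
entries of this matrix are rational numbers or the remaining variables.

\begin{lemma}\label{lem_per}
Consider a network of size $s$ and range at most $\rho$, where $\rho\geq2$,
with no open index. Assume that every table entry is a rational number or a
power of $X$. Then the value is the permanent of a matrix of order
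$(s\rho)^{O(1)}$ with entries of the same kind.
\end{lemma}

\begin{proof}
Encode the values of each index by $\lceil\log_2\rho\rceil$ bits. Write each
table as the sum, over its at most $\rho^5$ entries, of the entry times the
product of literals which recognizes the corresponding codes. This
expression vanishes on invalid codes, and every index occurs in a table. The
value of the network is therefore the Boolean sum of a formula of size
$O(s\rho^5\log\rho)$. We apply Valiant's theorem, treating the powers of $X$
as variables.
\end{proof}

\begin{lemma}\label{lem_hom}
Consider a network of shape $G$ and range at most $\rho$, with no open
index. For every $n\geq\rho^5$, its value is obtained from $\hom_{G,n}$ by
substituting $0$, $1$ or a table entry for each variable.
\end{lemma}

\begin{proof}
For each index, identify its domain with a subset of $\{1,\ldots,n\}$. For
each table, do the same with the set of tuples of values of its indices.
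Consider the edge joining a table $T$ to one of its indices $v$, and the
variable attached to values $\alpha$ at $T$ and $\beta$ at $v$. Set it to $0$
unless $\alpha$ is a tuple whose $v$-coordinate is $\beta$. In the latter
case, set it to $T(\alpha)$ if $v$ is the first index of $T$, and to $1$
otherwise. The maps $\phi$ that pass all these tests correspond bijectively
to the assignments of the indices, and each contributes the product of the
tables.
\end{proof}

Finally, let $L(f)$ be the least size of a division-free arithmetic circuit
for $f$ with arbitrary complex constants.

\begin{theorem}[Tavenas~\cite{Tav15}]\label{thm_depth}
Let $f$ be a polynomial of degree $d\geq1$ in $v\geq2$ variables, and let
$s\geq\max(L(f),v)$. Then $f$ is a sum of $k$ products of $r$ polynomials with
at most $t$ monomials each, where
$$\log(krt)=O\left(\sqrt{d\,\log(ds)\,\log v}\right).$$
\end{theorem}

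\section{Writing a factorial as a network}\label{main}

We can now state our two results. The first one is unconditional.

\begin{theorem}\label{thm_per}
Let $q\geq1$ and $N\geq2$ be integers. There is a square matrix $A$ of order
$2^{O(\sqrt{\log N})}$, whose entries are rational numbers or powers of $X$,
such that
$$\per A=\prod_{i=0}^{N-1}(X-q^i).$$
The implied constant is absolute.
\end{theorem}

\begin{theorem}\label{thm_tw}
There are explicit graphs $H_1,H_2,\ldots$, where $H_c$ has $O(5^c)$ vertices
and treewidth at most $4c+1$, with the following properties.
\begin{itemize}
\item[(i)] If Conjecture~\ref{conj_tau} holds, there is $\delta>0$ such that
$\tau(\hom_{H_c,n})\geq n^{\delta c}$ for all large $c$ and all
$n\geq n_0(c)$.
\item[(ii)] If Conjecture~\ref{conj_mult} holds, the same conclusion holds
for $L(\hom_{H_c,n})$.
\end{itemize}
\end{theorem}

Both theorems come from one construction. Fix integers $c\geq1$, $e\geq2$
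and $q\geq1$, and consider the set of starting points
$$\mathcal Y=\{1\}\cup\{\,me^b,\ 1-(m+1)e^b\ :\ 0\leq m<e,\ 0\leq b<c\,\}.$$
When $q=1$, we may also add the element $X$ to $\mathcal Y$. This will be
done only in the proof of Theorem~\ref{thm_tw}(i). In any case,
$|\mathcal Y|\leq2ce+2$. For $0\leq b<c$, the \emph{milestones of level $b$}
are the quantities
$$R(y,me^b)\quad\text{and}\quad\frac1{[(m+1)e^b-1]!}
\qquad(y\in\mathcal Y,\ 0\leq m<e).$$

\begin{proposition}\label{prop}
For $0\leq b\leq c$, there are networks $\mathcal R_b$ and $\mathcal I_b$
with the following properties.
\begin{enumerate}
\item The open indices of $\mathcal R_b$ are $y\in\mathcal Y$ and the digits
of an integer $0\leq k<e^b$, and its value is $R(y,k)$. The open indices of
$\mathcal I_b$ are the digits of $k$, and its value is $1/[k]!$.
\item Both have size $O(5^b)$, range at most $2ce+2$ and width at most
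$4b+1$. Their shapes depend only on $b$.
\item Each table entry is $0$, or $\pm q^a$ with $a\in\zz$, or a milestone of
level less than $b$.
\item For $b<c$, write the argument of $\mathcal R_{b+1}$ as $k=me^b+k'$ with
$0\leq k'<e^b$. One table of this network is $R(y,me^b)$. If this table is
replaced by $1$, the value becomes $R(y+me^b,k')$, and only milestones of
level less than $b$ are needed.
\end{enumerate}
\end{proposition}

We postpone the proof and first derive the theorems.

\begin{corollary}\label{cor_W}
For $0\leq N<e^c$, the polynomial $\prod_{i<N}(X-q^i)$ is the value of a
network $\mathcal W_c$ with no open index. It has size $O(5^c)$, range at
most $2ce+2$ and width at most $4c+1$, and its shape depends only on $c$.
For each $0\leq a<c$, it has one table of the form
$j_a\mapsto X^{j_ae^a}$, where $0\leq j_a<e$. All its other tables have
rational entries.
\end{corollary}

\begin{proof}
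We transcribe~(\ref{gauss}) using Lemma~\ref{lem_glue}. The set $B$ consists
of the digits of $i$, $j$ and $N$ and of $c+1$ carries. The new tables are an
adder for $i+j=N$, indicator tables fixing the digits of $N$, a constant
table $[N]!$ on the first carry, and the tables for $(-1)^i$,
$q^{\binom i2}$ and $X^j$. We attach two copies of $\mathcal I_c$, with
arguments $i$ and $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_per}]
Take $c=\lceil\sqrt{\log_2(N+1)}\rceil$ and $e=2^c$, so that $N<e^c$. The
size and the range of $\mathcal W_c$ are $2^{O(c)}$, and
Lemma~\ref{lem_per} applies.
\end{proof}

\begin{remark}
The theorem can be restated in terms of one sparse bivariate polynomial. Let
$m$ be the order of $A$ and put
$$F(X,Y)=\sum_{i,j=1}^m A_{ij}(X)\,Y^{(m+1)^{i-1}+(m+1)^{m+j-1}}.$$
No carry in base $m+1$ occurs when $m$ of these exponents are added. Hence
the coefficient of $Y^E$ in $F^m$, for $E=\sum_{a=0}^{2m-1}(m+1)^a$, is
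$m!\per A$. So a coefficient of the $m$th power of a polynomial with at most
$m^2$ monomials can be a nonzero polynomial with $m^{\Omega(\log m)}$
integer roots.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm_tw}]
Let $H_c$ be the disjoint union of the shapes of
$\mathcal R_1,\ldots,\mathcal R_c$ and $\mathcal W_c$. It has $O(5^c)$
vertices, none of them isolated, and treewidth at most
$\max(4c,5)\leq4c+1$. If $G$ is one of these shapes, we can obtain
$\hom_{G,n}$ from $\hom_{H_c,n}$ by a substitution: for each edge $uv$
outside $G$, set $z_{uv,1,1}$ to $1$ and the other variables to $0$.

Fix $c$ and let $n$ be large. Let $e$ be the largest integer such that
$(2ce+2)^5\leq n$. Then $\log e=(1/5+o(1))\log n$, and Lemma~\ref{lem_hom}
applies to all our networks.

\medskip
(i) Take $q=1$ and add $X$ to $\mathcal Y$. Let $T=\tau(\hom_{H_c,n})$. We
compute all the milestones, level by level, allowing for the moment
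divisions by nonzero integers. We begin with $0$, $-1$, the elements of
$\mathcal Y$ and the integers $(m+1)e^b-1$. This takes $O(ce)$ operations.

Suppose that the milestones of level less than $b$ are known, where $b<c$.
In the modified network of Proposition~\ref{prop}(4), fix the open indices
to given values of $y$ and $m$ and to $k'=e^b-1$. All its table entries are
known. By Lemma~\ref{lem_hom}, we obtain
$$S(y,m)=R(y+me^b,e^b-1)$$
with at most $T$ operations. We do this for every $y\in\mathcal Y$ and
$0\leq m<e$. Starting from $R(y,0)=1$, we then apply the following two cases
of~(\ref{split}):
\begin{align*}
R(y,(m+1)e^b-1)&=R(y,me^b)\,S(y,m),\\
R(y,(m+1)e^b)&=R(y,(m+1)e^b-1)\,\bigl(y+(m+1)e^b-1\bigr).
\end{align*}
For $y=1$ the first line gives $((m+1)e^b-1)!$, which we invert. We now have
all the milestones of level $b$.

For $b=c-1$, $m=e-1$ and $y=X$, the first line gives
$$R(X,e^c-1)=X(X+1)\cdots(X+e^c-2).$$
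The whole computation uses $O(c\,|\mathcal Y|\,e\,(T+1))=O(c^2e^2(T+1))$
operations. To remove the divisions, represent each intermediate value by a
numerator in $\zz[X]$ and a nonzero integer denominator. This form is
preserved because only nonzero integers are inverted, and each operation
costs at most four ring operations. We get a nonzero integer multiple $f$ of
$R(X,e^c-1)$ with $\tau(f)=O(c^2e^2(T+1))$.

Since $f$ has $e^c-1$ integer roots, Conjecture~\ref{conj_tau} gives
$$\log(T+1)\geq\left(\frac c\kappa-2-o(1)\right)\log e
\qquad(n\to\infty).$$
The claim follows for $c>4\kappa$, with $\delta=1/(10\kappa)$.

\medskip
(ii) Take $q=1$ and $N=e^c-1$. In $\mathcal W_c$, replace the entry
$X^{me^a}$ of the table $j_a\mapsto X^{j_ae^a}$ by a new variable $Z_{a,m}$,
for all $a<c$ and $m<e$. The value becomes a homogeneous polynomial $\Phi$ of
degree $c$ in $ce$ variables. The substitution of Lemma~\ref{lem_hom} shows
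that $L(\Phi)\leq L(\hom_{H_c,n})$.

We apply Theorem~\ref{thm_depth} with $s=\max(L(\hom_{H_c,n}),ce)$, and then
substitute $X^{me^a}$ for $Z_{a,m}$. This does not increase the number of
monomials of any factor. We obtain an expression~(\ref{sps}) for $(X-1)^N$.
Conjecture~\ref{conj_mult} therefore gives
$$\log(e^c-1)\leq C\kappa\sqrt{c\,\log(cs)\,\log(ce)}$$
for an absolute constant $C$. Consequently,
$$\log s\geq\left(\frac c{C^2\kappa^2}-o(1)\right)\log e
\qquad(n\to\infty).$$
If $c>C^2\kappa^2$ and $n$ is large, this forces $s>ce$, and so
$s=L(\hom_{H_c,n})$. The claim follows with $\delta=1/(6C^2\kappa^2)$.
\end{proof}

\begin{remark}\label{rem_gap}
The method of~\cite{Fri26} starts from the cost of summing over all the
labels of a network, and divides its exponent by a small power of the
logarithm of the number of vertices. The number of indices of our networks
is exponential in $c$, so this saving is far too small to reach an exponent
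$o(c)$. To refute the conjectures along these lines, one needs a saving
relative to treewidth, or networks for the factorial of size close to linear
in $c$. We have neither.
\end{remark}

We finish with the construction of the networks.

\begin{proof}[Proof of Proposition~\ref{prop}]
For $b=0$ we have $k=0$. Let $\mathcal I_0$ be the empty network, whose value
is $1$. Let $\mathcal R_0$ have the single index $y$ and one table, equal
to~$1$.

Assume that $\mathcal R_b$ and $\mathcal I_b$ have been built, where $b<c$.
For $0\leq k<e^{b+1}$, write $k=me^b+k'$ with $0\leq m<e$ and
$0\leq k'<e^b$. Thus $m$ is the leading digit of $k$, and the other digits
are those of $k'$. Both new networks are given by Lemma~\ref{lem_glue}.

\medskip
\emph{The network $\mathcal R_{b+1}$.} Put $J=me^b$. By~(\ref{split})
and~(\ref{vander}),
\begin{align}\label{recR}
R(y,k)=R(y,J)\sum_{i+j=k'}q^{Jj}\,R(1,k')\,R(J,i)\,R(y,j)\,
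\frac1{[i]!}\,\frac1{[j]!}.
\end{align}
The starting points $1$, $J$ and $y$ belong to $\mathcal Y$, and the lengths
$k'$, $i$ and $j$ are less than $e^b$. Let $B$ consist of $y$, the $b+1$
digits of $k$, the $2b$ digits of $i$ and $j$, $b+1$ carries, and two more
indices $u,z\in\mathcal Y$. Then $|B|=4(b+1)+1$. The new tables are
$$R(y,me^b),\qquad\mathbf 1_{u=1},\qquad\mathbf 1_{z=me^b},$$
an adder for $i+j=k'$, and the tables for $q^{Jj}$, which depend on $m$ and
on one digit of $j$. We attach the five networks
$$\mathcal R_b(u,k'),\quad\mathcal R_b(z,i),\quad\mathcal R_b(y,j),\quad
\mathcal I_b(i),\quad\mathcal I_b(j),$$
and we leave $y$ and the digits of $k$ open. By~(\ref{recR}), the value is
$R(y,k)$. If the first table is replaced by $1$, the value is $R(y+J,k')$
by~(\ref{vander}). Together with property~3 for $b$, this proves property~4.

\medskip
\emph{The network $\mathcal I_{b+1}$.} Put $K=(m+1)e^b-1$. Then $-K$ belongs
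to $\mathcal Y$, and $r=K-k=e^b-1-k'$ lies in $[0,e^b)$. Its digits are
$r_a=e-1-k_a$. Let $B$ consist of the digits of $k$ and of $r$, and of one
index $z\in\mathcal Y$. Then $|B|=2b+2$. The new tables are
$$\frac1{[K]!},\qquad\mathbf 1_{z=-K},\qquad
\mathbf 1_{r_a=e-1-k_a}\quad(0\leq a<b),$$
and the tables for $(-1)^r$, $q^{rK}$ and $q^{-\binom r2}$. Here $K$ is a
function of the single index $m$. We attach $\mathcal R_b(z,r)$ and leave
the digits of $k$ open. By~(\ref{inverse}), the value is $1/[k]!$.

\medskip
This proves property~1. The only milestones introduced in this step have
level $b$, which gives property~3. The bound on the width follows from
Lemma~\ref{lem_glue}. Every domain is $\mathcal Y$, $\{0,\ldots,e-1\}$ or
$\{0,1\}$, which bounds the range. The incidences between tables and indices
were specified without reference to $c$, $e$, $q$ or $\mathcal Y$, so the
shapes depend only on $b$.

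Finally, let $s_b$ be the larger of the sizes of $\mathcal R_b$ and
$\mathcal I_b$. We have $s_0=2$ and $s_{b+1}\leq5s_b+C(b+1)^2$ for an
absolute constant $C$. Hence
$$s_b\leq5^b\Bigl(2+C\sum_{a\geq1}a^25^{-a}\Bigr)=O(5^b).$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBDM}
S.~Bhattacharjee, M.~Bl\"aser, P.~Dutta and S.~Mukherjee.
Exponential lower bound via exponential sums. arXiv:2601.00387.

\bibitem{Bur00}
P.~B\"urgisser.
\emph{Completeness and Reduction in Algebraic Complexity Theory}.
Springer, 2000.

\bibitem{Bur09}
P.~B\"urgisser.
On defining integers and proving arithmetic circuit lower bounds.
\emph{Comput. Complexity} 18 (2009), 81--103.

\bibitem{SAT26}
Claude (Anthropic).
A $2^{o(n)}$ time algorithm for 3-SAT.
Preprint, Hexagon 2610.00577v1, 2026 (as cited in~\cite{Fri26}).

\bibitem{Fri26}
D.~Frijio.
A disproof of the $\tau$-conjecture for Newton polygons.
arXiv:2612.49731.

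\bibitem{GR04}
G.~Gasper and M.~Rahman.
\emph{Basic Hypergeometric Series}, second edition.
Cambridge University Press, 2004.

\bibitem{Hru13}
P.~Hrube\v{s}.
On the real $\tau$-conjecture and the distribution of complex roots.
\emph{Theory of Computing} 9 (2013), 403--411.

\bibitem{Koi11}
P.~Koiran.
Shallow circuits with high-powered inputs.
In \emph{Innovations in Computer Science}, 2011, 309--320.

\bibitem{KP11}
P.~Koiran and S.~Perifel.
Interpolation in Valiant's theory.
\emph{Comput. Complexity} 20 (2011), 1--20.

\bibitem{KPT}
P.~Koiran, N.~Portier and S.~Tavenas.
On the intersection of a sparse curve and a low-degree curve: A polynomial
version of the lost theorem.
\emph{Discrete Comput. Geom.} 53 (2015), 48--63.

\bibitem{KS20}
P.~Koiran and M.~Skomra.
Intersection multiplicity of a sparse curve and a low-degree curve.
arXiv:1904.00702.

\bibitem{Mar10}
D.~Marx.
Can you beat treewidth?
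\emph{Theory of Computing} 6 (2010), 85--112.

\bibitem{SS95}
M.~Shub and S.~Smale.
On the intractability of Hilbert's Nullstellensatz and an algebraic version
of ``$NP\neq P$?''.
\emph{Duke Math. J.} 81 (1995), 47--54.

\bibitem{Sma98}
S.~Smale.
Mathematical problems for the next century.
\emph{Math. Intelligencer} 20 (1998), no.~2, 7--15.

\bibitem{Str76}
V.~Strassen.
Einige Resultate \"uber Berechnungskomplexit\"at.
\emph{Jahresber. Deutsch. Math.-Verein.} 78 (1976/77), 1--8.

\bibitem{Tav15}
S.~Tavenas.
Improved bounds for reduction to depth 4 and depth 3.
\emph{Inform. and Comput.} 240 (2015), 2--11.

\bibitem{Val79}
L.~G.~Valiant.
Completeness classes in algebra.
In \emph{Proc. 11th ACM Symposium on Theory of Computing}, 1979, 249--261.

\end{thebibliography}

\end{document}
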